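# Contraction to bounded-treewidth classes in single-exponential linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krithika, Misra and Tale solved Cactus Contraction in time $2^{O(k)}n^{O(1)}$. They asked whether the same holds for outerplanar graphs, series-parallel graphs and graphs of treewidth at most $\eta$. We give a deterministic $2^{O(k)}(n+m)$ algorithm for every CMSO-definable class of bounded treewidth, which answers all three questions. For cacti, a separate algorithm lowers the deterministic base of the exponential from 24576 to 8. For the classes named above, time $2^{o(k)}n^{O(1)}$ is impossible unless FPT = W[1].

## 1. Introduction

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. The *witness sets* of $F\subseteq E$ are the vertex sets of the components of $(V,F)$. Identifying each witness set to one vertex gives the simple graph $G/F$. In **$\mathcal H$-Contraction** we are given $G$ and $k$, and we seek $F$ with $|F|\le k$ and $G/F\in\mathcal H$. A *cactus* is a connected graph in which every edge lies on at most one cycle.

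### Previous results

- Heggernes et al. [7] solved Tree Contraction in deterministic time $4.98^kn^{O(1)}$ and randomized time $4^kn^{O(1)}$.
- Krithika, Misra and Tale [10] solved Cactus Contraction in time $2^{O(k)}n^{O(1)}$. Their bounds, which they did not optimize, give the base $4^6\cdot6=24576$ deterministically and $3^6\cdot 6=4374$ with randomization. They asked for a better base and for the three extensions in the abstract.
- Morelle, Sau and Thilikos [13] handle every minor-closed $\mathcal H$ in time $2^{\mathrm{poly}(k)}n^2$. Their dynamic program gives $2^{O(k^2)}n$ when $\mathcal H$ also has bounded treewidth.
- For *vertex deletion* to minor-closed classes of bounded treewidth, single-exponential algorithms are known [4, 5, 9].

### New results

CMSO denotes monadic second-order logic with vertex sets, edge sets and modular counting. All our algorithms are deterministic.

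**Theorem 1.** For every CMSO-definable class $\mathcal H$ of bounded treewidth, $\mathcal H$-Contraction can be solved in time $2^{O(k)}(n+m)$.

Minor-closed classes are CMSO-definable by [16]. So Theorem 1 covers every minor-closed class of bounded treewidth, as well as its connected members. It also covers classes such as the 2-connected outerplanar graphs. For cacti, it makes the polynomial factor of [10] linear.

The constant in the exponent depends on $\mathcal H$ and is large. For cacti we obtain a small constant by a different algorithm, which is not linear-time. Both algorithms use space exponential in $k$.

**Theorem 2.** Cactus Contraction can be solved in time $8^{k+o(k)}n^{O(1)}$.

Refutations of the Exponential Time Hypothesis have recently been announced (see [17]), so we base our lower bound on FPT ≠ W[1].

**Theorem 3.** Let $\mathcal H$ be the class of trees, cacti, outerplanar graphs, or graphs of treewidth at most a fixed $\eta\ge1$. Unless FPT = W[1], $\mathcal H$-Contraction cannot be solved in time $2^{k/g(k)}n^{O(1)}$ for any positive, computable, nondecreasing, unbounded function $g$.

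Theorem 1 follows from a more general statement, which also applies to planar graphs.

**Theorem 4.** Fix an integer $\eta\geq 0$ and a CMSO-definable class $\mathcal H$ that excludes some graph as a minor. Suppose we are given $G$, $k$, a set $E_0\subseteq E$, and a set $X\subseteq V$ with $\operatorname{tw}(G-X)\le\eta$. In time $2^{O(k+|X|)}n$ we can find $F\subseteq E_0$ with $|F|\le k$ and $G/F\in\mathcal H$, or report that none exists.

### The main idea

Suppose $|X|=O(k)$. A vertex deletion algorithm can guess which vertices of $X$ are deleted. The corresponding guess for contraction is the partition of $X$ into witness sets, and there may be $2^{\Theta(k\log k)}$ partitions.

We show that only $2^{O(k)}$ of them can arise from solutions. We use the bag-marking procedure for protrusion decompositions [5, 9], but run it relative to the unknown partition. Each step either merges two parts or marks a bag. Sparsity of the unknown graph $G/F$ bounds the number of marks. Once the partition is known, we finish with logical types and the rank-based method of [2].

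## 2. Sparsity

Sections 2–4 prove Theorem 4. We may assume $X\ne\emptyset$. Put $p=k+|X|$, so that $m=O(pn)$. Hidden constants depend on $\mathcal H$ and $\eta$. Tree decompositions of constant width are computed in linear time [1].

By Mader's theorem [12], there is an integer $d\ge1$ such that every $N$-vertex minor of a graph in $\mathcal H$ has at most $dN$ edges.

Call $F$ a *solution* if $|F|\le k$ and $G/F\in\mathcal H$. Its set of endpoints $V(F)$ has size at most $2k$. For an edge set $J$ and $Y\subseteq V$, the *trace* $J|Y$ is the partition of $Y$ induced by the components of $(V,J)$.

A *$Y$-bridge* is either an edge of $G[Y]$ with its ends, or a component of $G-Y$ together with its edges to $Y$ and their ends. Given a partition $P$ of $Y$, the *attachment set* of a bridge is the set of parts of $P$ that it meets. A bridge is *touched* by $F$ if it contains a vertex of $V(F)\setminus Y$. A solution touches at most $2k$ bridges.

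**Lemma 5.** Let $F$ be a solution, let $Y\subseteq V$, and let $P=F|Y$.

(a) Any family of disjoint connected subsets of $V\setminus Y$, each adjacent to more than $d$ parts of $P$, has at most $2k+d|Y|$ members.

(b) Suppose every $Y$-bridge meets at most $r$ parts of $P$. Let $A_F$ be the graph on $P$ in which two parts are adjacent if some untouched bridge meets both. Then $A_F$ is $(2rd+1)$-colorable, and the bridges have at most $2^{2rd}|Y|+2k+1$ distinct attachment sets.

*Proof.* Regard the parts of $P$ as vertices of $G/F$. A connected set avoiding $Y\cup V(F)$ survives unchanged in $G/F$.

(a) Discard the at most $2k$ sets meeting $V(F)$, and suppose $j$ sets remain. Contract each of them in $G/F$. Together with $P$, they form a minor with at most $|Y|+j$ vertices and at least $(d+1)j$ edges. Hence $j\le d|Y|$.

(b) Let $P'\subseteq P$. Consider each component of $G-Y$ that avoids $V(F)$ and is adjacent to a part in $P'$. In $G/F$, contract it into one such part, chosen uniformly at random. Then delete all vertices outside $P'$.

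Every edge of $A_F[P']$ occurs in the resulting minor with probability at least $1/r$. Thus $A_F[P']$ has at most $rd|P'|$ edges, and $A_F$ is $2rd$-degenerate. It is therefore $(2rd+1)$-colorable and has at most $2^{2rd}|Y|+1$ cliques, counting the empty one. The attachment set of every untouched bridge is a clique of $A_F$. ∎

## 3. Listing the possible traces

Put $r=d+2\eta+2$.

**Lemma 6.** In time $2^{O(p)}n$ we can list $2^{O(p)}$ pairs $(Y,P)$, where $P$ is a partition of $Y$, such that every listed pair satisfies:

1. $X\subseteq Y$ and $|Y|=O(p)$;
2. every $Y$-bridge meets at most $r$ parts of $P$;
3. the $Y$-bridges have $O(p)$ distinct attachment sets.

Moreover, for every solution $F$, some listed pair has $P=F|Y$.

*Proof.* We use two branching phases. For the analysis, fix a solution $F$.

**Phase 1: merge or mark.** Take a rooted binary tree decomposition $(T,\beta)$ of $G-X$ of width at most $\eta$, with $O(n)$ nodes. Let $V_t$ be the union of the bags at $t$ and its descendants.

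We maintain a partition $Q$ of $X$, initially into singletons, and a set $M$ of marked nodes, initially empty. Let $Z$ be the union of the marked bags. A set is *heavy* if it is a connected subset of $V\setminus(X\cup Z)$ adjacent to more than $d$ parts of $Q$.

While a heavy set exists, choose a node $t$ such that $V_t$ contains a heavy set $D$, but $V_{t'}$ contains none for any child $t'$ of $t$. Choose $d+1$ parts of $Q$ adjacent to $D$. Branch into the following $\binom{d+1}2+1$ options:

- merge two of the chosen parts; or
- mark $t$.

Abandon a branch if it makes more than $2k+d|X|$ marks. There are fewer than $|X|$ merges on any branch, so the search tree has $2^{O(p)}$ nodes.

Each step takes time $p^{O(1)}n$. To implement it, process $T$ bottom-up. For each component of $G[V_t\setminus Z]$ meeting $\beta(t)$, record its intersection with $\beta(t)$ and its adjacent parts of $Q$.

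Consider the branch that merges two chosen parts lying in the same witness set of $F$ whenever such a pair exists, and marks $t$ otherwise. On this branch, $Q$ always refines $F|X$. Each set $D$ that causes a mark is adjacent to more than $d$ parts of $F|X$.

These sets $D$ are pairwise disjoint. Indeed, just after $t$ is marked, a connected subset of $V\setminus(X\cup Z)$ that meets $V_t$ avoids $\beta(t)$. It therefore lies in $V_{t'}$ for a child $t'$, and so it is not heavy. Later steps only coarsen $Q$ and enlarge $Z$, so no heavy set meets $V_t$ again. By Lemma 5(a) with $Y=X$, this branch is not abandoned.

At the end of each surviving branch, let $\overline M$ be the closure of $M$ under lowest common ancestors. It is standard [5] that $|\overline M|\le2|M|$ and that each component of $T-\overline M$ has at most two neighbors in $\overline M$. Put
$$Y=X\cup\bigcup_{t\in\overline M}\beta(t).$$
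Extend $Q$ by singletons to a partition $Q_0$ of $Y$. Then $|Y|=O(p)$.

A component of $G-Y$ is not heavy, and its neighbors in $Y\setminus X$ lie in at most two bags. So every $Y$-bridge meets at most $r$ parts of $Q_0$. On the branch considered above, $Q_0$ refines $F|Y$.

**Phase 2: complete the partition.** Let $A$ be the graph on $Q_0$ in which two parts are adjacent if some $Y$-bridge meets both. Try every assignment of $2rd+1$ colors to $Q_0$.

For each assignment, start with $P=Q_0$ and scan the monochromatic edges of $A$. Skip an edge if its ends already lie in one part of $P$. Otherwise branch: either merge those two parts of $P$, or *reject* the edge. Allow at most $2k\binom r2$ rejections. There are fewer than $|Y|$ merges, so this produces $2^{O(p)}$ partitions.

List $(Y,P)$ if it has at most $2^{2rd}|Y|+2k+1$ distinct attachment sets. Properties 1–3 and the time bound follow.

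It remains to show that $F|Y$ is listed when $Q_0$ refines it. Take a proper coloring of $A_F$ from Lemma 5(b). Give each part of $Q_0$ the color of the part of $F|Y$ containing it. Follow the branch that merges exactly when both ends of the scanned edge lie in one part of $F|Y$.

A rejected edge joins two distinct parts of $F|Y$ of the same color. These parts are nonadjacent in $A_F$, so the edge comes from a touched bridge. There are at most $2k\binom r2$ such edges of $A$, so this branch survives.

Every part of $F|Y$ induces a connected monochromatic subgraph of $A$. To see this, split an $F$-path between two of its vertices at every visit to $Y$. Each segment lies in a single bridge, and its ends belong to that same part. The scan therefore ends with $P=F|Y$. This pair passes the final test by Lemma 5(b). ∎

## 4. Finding a solution with a given trace

Fix a listed pair $(Y,P)$. We find a smallest $F\subseteq E_0$ satisfying
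$$F|Y=P\quad\text{and}\quad G/F\in\mathcal H. \tag{1}$$
By Lemma 6, doing this in time $2^{O(p)}n$ proves Theorem 4.

### 4.1 A logical condition and a connectivity condition

Let $G^*$ be the multigraph obtained by identifying each part of $P$ to one vertex, called a *terminal*. We keep loops and parallel edges, so $E(G^*)=E$. We view $(G^*,F)$ as an incidence structure with unary predicates for the terminals and for $F$.

There is a fixed CMSO sentence $\psi$ expressing that:

- no $F$-path joins two distinct terminals; and
- the simple graph $G^*/F$ belongs to $\mathcal H$.

For the second condition, quantify a set containing one vertex of each $F$-component, and a set containing one edge between each pair of distinct adjacent $F$-components. Declare a chosen edge incident with a chosen vertex if it has an end in that vertex's component. Then evaluate the sentence defining $\mathcal H$ on the chosen elements.

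Choose a representative in each part of $P$. Let $R$ be a set of new edges forming a tree on the representatives. Call $F\subseteq E$ *linking* if $Y$ lies in one component of $(V,F\cup R)$.

**Lemma 7.** A set $F$ satisfies (1) if and only if $F$ is linking and $(G^*,F)\models\psi$.

*Proof.* If $F|Y=P$, then $F$ is linking, no $F$-path in $G^*$ joins distinct terminals, and $G^*/F=G/F$. This proves the forward direction.

Conversely, $\psi$ implies that each witness set of $F$ in $G$ meets at most one part of $P$. For $y\in Y$, follow a path in $F\cup R$ from $y$ to a representative, stopping at the first representative reached. This segment uses only edges of $F$, so it ends at the representative of the part containing $y$. Hence $F|Y=P$, and $G/F=G^*/F\in\mathcal H$. ∎

### 4.2 Representative families

Let $E'\subseteq E$. A *boundary* of $E'$ is a vertex set $B\supseteq Y$ that contains every vertex incident with both $E'$ and $E\setminus E'$.

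Let $\mathcal A'\subseteq\mathcal A\subseteq2^{E'}$. We say that $\mathcal A'$ *represents* $\mathcal A$ if the following holds. Whenever $F\in\mathcal A$, $J\subseteq E\setminus E'$ and $F\cup J$ is linking, some $F'\in\mathcal A'$ has $|F'|\le|F|$ and $F'\cup J$ linking.

Representation is transitive and is preserved by unions of families. It is also preserved by the product $\{F_1\cup F_2:F_i\in\mathcal A_i\}$ of families on disjoint edge sets: replace $F_1$ first and then $F_2$.

The next lemma is the rank-based method of [2], in the form we need.

**Lemma 8.** Let $B$ be a boundary of $E'$. Given $|F|$ and $F|B$ for each $F\in\mathcal A$, we can find a representing subfamily of size at most $3^{|B|}$ in time $2^{O(|B|)}|\mathcal A|^{O(1)}$.

*Proof.* Fix $y_0\in Y$. Do the following for every $B'$ with $Y\subseteq B'\subseteq B$.

For an edge set $K$, define a vector $v_K$ over $\mathbb F_2$, indexed by the sets $S$ with $y_0\in S\subseteq B'$. Put $v_K(S)=1$ exactly when $S$ is a union of parts of $K|B'$. If the finest common coarsening of $K|B'$ and $K'|B'$ has $c$ parts, then
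$$\langle v_K,v_{K'}\rangle=2^{c-1}\bmod 2 .$$
So the inner product is 1 exactly when $c=1$.

Scan $\mathcal A$ in order of nondecreasing size. Keep $F$ if $v_F$ is independent of the vectors already kept for $B'$. Over all $B'$, at most $3^{|B|}$ sets are kept.

Suppose $F\cup J$ is linking. Let $B'$ consist of the vertices of $B$ in the component of $(V,F\cup J\cup R)$ containing $Y$. A path in this component can switch between $F$ and $J\cup R$ only at vertices of $B'$. Hence $\langle v_F,v_{J\cup R}\rangle=1$.

The vector $v_F$ is a sum of vectors of kept sets $F'$ with $|F'|\le|F|$. One of them has $\langle v_{F'},v_{J\cup R}\rangle=1$, and then $F'\cup J$ is linking. ∎

### 4.3 The dynamic program

We use the standard finite-state property of CMSO [3]. Put $b=r+\eta+1$. Consider structures as above in which some vertices carry distinct labels from $\{1,\dots,b\}$. We may *glue* two structures by identifying equally labeled vertices, or *erase* a label. These structures fall into finitely many *types*, with two properties:

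- The type of the result of an operation is determined by the types of its operands.
- Suppose a piece of a structure shares only its labeled vertices with the rest. Replacing it by a piece of the same type preserves the truth value of $\psi$.

A type also records which labels are used and which of them lie on terminals. The operation tables, and one example of each type, have constant size.

For an attachment set $a$, let $G_a^*$ be the union in $G^*$ of the bridges with attachment set $a$. There are $O(p)$ such graphs. They partition $E$ and share only terminals. Together with any isolated terminals, they make up $G^*$.

We have $|a|\le r$, and $G_a^*-a$ is a subgraph of $G-X$. Thus $G_a^*$ has a tree decomposition whose bags all contain $a$ and have size at most $b$. This gives, in linear time, an expression that builds $G_a^*$ from single vertices and edges by gluing and erasing labels. Each edge occurs in exactly one leaf, and the vertices labeled at the end are those of $a$.

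Let a subexpression $e$ build the graph $G^*_e$ with edge set $E_e$. Its labeled nonterminal vertices, together with $Y$, form a boundary of $E_e$ in $G$ of size $O(p)$. For each type $\tau$, we compute a family of size $2^{O(p)}$ representing
$$\{F\subseteq E_e\cap E_0:(G_e^*,F)\text{ has type }\tau\}.$$
At a leaf we enumerate the possibilities. At other nodes we take the products and unions prescribed by the operation tables, and apply Lemma 8.

A set is stored by its size, its trace on the boundary, and pointers to the sets from which it was formed. The new traces are determined by the old ones, because the operands share only boundary vertices. Each node takes time $2^{O(p)}$, and there are $O(n+m)$ nodes.

Finally, enumerate all $2^{O(p)}$ ways of assigning a type $\tau_a$ to each attachment set $a$. The assignment determines whether $\psi$ holds. To decide this, replace each $G_a^*$ by the stored example of type $\tau_a$. The resulting structure has size $O(p)$, so brute-force evaluation of $\psi$ takes time $2^{O(p)}$.

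For each assignment satisfying $\psi$, multiply the corresponding families one at a time. Apply Lemma 8 with boundary $Y$ after each product. The final family represents all $F\subseteq E_0$ having the assigned types. Taking $J=\emptyset$ shows that it contains a smallest linking such set, if there is one.

By Lemma 7, the smallest linking set found over all assignments is a smallest set satisfying (1). This proves Theorem 4. ∎

## 5. Proof of Theorem 1

A *modulator* is a set $X$ with $\operatorname{tw}(G-X)\le\eta$. Finding one is the vertex deletion problem studied in [4, 5, 9]. For completeness, we derive the form we need from Theorem 4, using a recursion in the style of Bodlaender [1].

**Lemma 9.** For fixed $\eta$, we can find a modulator of size at most $q$, or report that none exists, in time $2^{O(q)}(n+m)$.

*Proof.* Put $s=q+\eta+1$. If such a modulator exists, then every minor of $G$ has one and is $s$-degenerate. Reject if $m>sn$, and return $\emptyset$ if $m=0$.

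Take a maximal matching $M$, and let $I=V\setminus V(M)$, which is independent. Let $G_1=G/M$. Group the vertices of $I$ by their neighborhoods, and obtain $G_2$ from $G$ by truncating each group to at most $s+1$ vertices. Both graphs are minors of $G$ and can be built in linear time by radix sorting.

In a yes-instance there are few groups, by the following standard argument (see [6]). Scan $I$. Whenever the current vertex has two currently nonadjacent neighbors, contract it into one of them. Each such step adds an edge on $V(M)$, so there are at most $2s|M|$ steps. All other neighborhoods are cliques of the final $s$-degenerate graph on $V(M)$. Hence there are at most $2(s+2^s)|M|+1$ groups. Reject if this bound fails.

Otherwise $|V(G_2)|\le\lambda|M|$ for some $\lambda=2^{O(s)}$, while $|V(G_1)|=n-|M|$. The smaller of the two graphs has at most $(1-\frac1{2\lambda})n$ vertices. Recurse on it. If the recursive call rejects, so do we. Otherwise let $X'$ be the modulator it returns.

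- If we recursed on $G_1$, the preimage of $X'$ has at most $2q$ vertices. Deleting it from $G$ leaves treewidth at most $2\eta+1$.
- If we recursed on $G_2$, each truncated group retains at least $\eta+2$ vertices outside $X'$. Take a decomposition of $G_2-X'$ of width at most $\eta$. Any two surviving neighbors of the group share a bag, since otherwise one bag would contain all their common neighbors. By the Helly property, one bag contains all surviving neighbors of the group. Attaching a new bag for each removed vertex gives $\operatorname{tw}(G-X')\le\eta+1$.

In both cases we have a set $X''$ with $|X''|\le2q$ and $\operatorname{tw}(G-X'')\le2\eta+1$.

Add a universal vertex $z$ to $G$, and let $E_0$ consist of the edges at $z$. Contracting $\{zv:v\in S\}$ yields $G-S$ plus a universal vertex. This graph has treewidth at most $\eta+1$ exactly when $S$ is a modulator. Apply Theorem 4 with this target class, budget $q$, the set $X''\cup\{z\}$, and $2\eta+1$ in place of $\eta$. It solves our problem in time $2^{O(q)}n$.

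The vertex counts over all recursion levels sum to at most $2\lambda n$, which gives the stated bound. ∎

Now suppose all graphs in $\mathcal H$ have treewidth at most $\eta$. If $F$ is a solution, then $G-V(F)$ is a subgraph of $G/F$, so $V(F)$ is a modulator. Apply Lemma 9 with $q=2k$, and then Theorem 4 with $E_0=E$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

As in [7, 10], we use colorings and a connected-core subroutine. The main saving comes from coloring only one witness set and its surroundings, with two colors. We combine these local results by dynamic programming. We also replace the $6^k$ subroutine of [10] by a $4^k$ one.

Disconnected graphs are no-instances. For a connected graph, the optimum is the sum of the optima of its blocks [10], since the contracted blocks are glued at single vertices along the block tree. So assume that $G$ is 2-connected and $n\geq3$. We compute its optimum whenever that is at most $k$.

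We use two known tools.

- **Universal families [14].** In time $2^{s+o(s)}n^{O(1)}$ one can construct $\mathcal U_s\subseteq2^V$ with the following property. For all disjoint $A,B\subseteq V$ with $|A|+|B|\le s$, some member contains $A$ and avoids $B$.
- **Steiner trees [15].** Unweighted Steiner Tree with $t$ terminals can be solved in time $2^tn^{O(1)}$.

For $\emptyset\ne U\subsetneq V$, let $N(U)$ be its open neighborhood, and let $\partial U$ be the set of vertices of $U$ with a neighbor outside $U$. Fix $\rho\in V$ and put $\partial V=\{\rho\}$ and $N(V)=\emptyset$.

A *thread* is a vertex set inducing a path whose internal vertices have degree two in $G$. Every nonempty connected subset of a thread is a thread.

### 6.1 The core subroutine

**Lemma 10.** Let $\emptyset\ne R\subseteq L\subseteq V$, and suppose all neighbors of vertices in $L\setminus R$ lie in $L$. Given $w$, in time $4^wn^{O(1)}$ we can find a connected set $W$ such that $R\subseteq W\subseteq L$, $|W|\le w$, and every component of $G[L\setminus W]$ is a thread, or report that none exists.

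*Proof.* For $R\subseteq Z\subseteq L$, call $v\in L\setminus Z$ *bad* if it has degree at least three in $G$ and at least two neighbors in $L\setminus Z$. All components of $G[L\setminus Z]$ are threads exactly when no vertex is bad. Here a cycle of degree-two vertices is impossible, since it would be all of $G$. Enlarging $Z$ creates no bad vertices.

Start with $Z=R$ and branch, discarding branches with $|Z|>w$. Let $\operatorname{cc}(Z)$ be the number of components of $G[Z]$, and use the potential
$$\mu(Z)=2^{\operatorname{cc}(Z)}4^{w-|Z|}.$$
Initially $\mu\le4^w$. Adding a vertex multiplies $\mu$ by at most $1/2$, and by at most $1/4$ if the vertex has a neighbor in the current set.

Call a vertex of $L\setminus Z$ *far* if it has degree at least three and no neighbor in $Z$. Let $u,v\in L\setminus Z$ be adjacent, with $u$ not far. Suppose a feasible $W\supseteq Z$ contains $u$ but not $v$. Either $u$ has a neighbor in $Z$, or $u$ has degree two. In the latter case its other neighbor belongs to $W$, by connectivity. To *add $u$ with support* means to add that other neighbor if needed, and then add $u$. This multiplies $\mu$ by at most $1/4$.

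*Case 1: a far vertex exists.* Since $G$ is connected and $Z\neq\emptyset$, some far vertex $v$ has a neighbor $u_1$ that is not far. Choose two other neighbors $u_2,u_3$. All three lie in $L\setminus Z$. A feasible $W$ contains $v$, or avoids $v$ and contains two of them. We branch as follows.

| Branch | Factor on $\mu$, at most |
|---|---|
| add $v$ | $1/2$ |
| add $u_2$ and $u_3$ | $1/4$ |
| add $u_2$, then $u_1$ with support | $1/8$ |
| add $u_3$, then $u_1$ with support | $1/8$ |

*Case 2: no vertex is far, but some $v$ is bad.* Then $v$ has a neighbor in $Z$ and two neighbors $u_1,u_2$ in $L\setminus Z$. Add $v$, or add $u_1$ with support, or add $u_2$ with support. Each factor is at most $1/4$.

*Case 3: no vertex is bad.* Find a smallest connected superset of $Z$ in $L$, and accept it if its size is at most $w$. This is a Steiner Tree instance whose terminals are the contracted components of $G[Z]$. It takes time $2^{\operatorname{cc}(Z)}n^{O(1)}\le\mu(Z)n^{O(1)}$.

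In each branching step, every feasible $W\supseteq Z$ contains the set of some child. The children's potentials sum to at most the parent's, and the depth is at most $w$. The time bound follows. ∎

### 6.2 Two composition rules

All partitions below have connected parts. The *cost* of a partition is $\sum_W(|W|-1)$, summed over its parts.

- A partition of $C$ is *rooted* if it contracts $G[C]$ to a cactus and $\partial C$ lies in one part.
- A partition of $D\ne V$ is *hanging* if contracting its parts and identifying $V\setminus D$ to one vertex turns $G$ into a cactus.

We want a cheapest rooted partition of $V$. A thread has a hanging partition of cost zero.

**Star rule.** Let $W$ be connected, with $\partial C\subseteq W\subseteq C$. Then $W$, together with hanging partitions of the components of $G[C\setminus W]$, forms a rooted partition of $C$. Indeed, the quotient consists of cacti sharing a single vertex.

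**Cycle rule.** Partition $D\ne V$ into $C_1,\dots,C_\ell$. Suppose that only consecutive sets are adjacent and that $\partial D\subseteq C_1\cup C_\ell$. Then rooted partitions of the $C_i$ together form a hanging partition of $D$. Indeed, the parts containing the sets $\partial C_i$, together with $V\setminus D$, induce a path or a cycle in the quotient. The remaining cacti are attached to it at single vertices.

### 6.3 The algorithm

**Step 1: candidate sets.** Let $\mathcal B$ contain $V$ and all nonempty sets obtained as follows. Choose $Z\in\mathcal U_{k+4}$ and components $K_1,K_2$ of $G[Z]$, possibly equal. Take the complement of a component of $G-(K_1\cup K_2)$. Then $|\mathcal B|\le2^{k+o(k)}n^{O(1)}$.

**Step 2: candidate stars.** For each $w\in\{1,\dots,k+1\}$, each $Z\in\mathcal U_{3k-2w+5}$, and each component $K$ of $G[Z]$, do the following. Let $C$ range over the complements of the components of $G-K$. Also allow $C=V$ if $\rho\in K$.

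Let $D_1,\dots,D_q$ be the components of $G[C\setminus K]$ that are not threads. Apply Lemma 10 with
$$L=C\setminus\bigcup_iD_i,\qquad R=\partial C\cup\bigcup_iN(D_i).$$
Its hypotheses hold because $\emptyset\neq R\subseteq K\subseteq L$, and every vertex of $L$ with a neighbor outside $L$ lies in $R$.

If the lemma returns $W$, record the star $(C;W;D_1,\dots,D_q)$. The components of $G[C\setminus W]$ are then the $D_i$ and some threads. This step takes time
$$\sum_w2^{3k-2w+o(k)}\,4^w\,n^{O(1)}=8^{k+o(k)}n^{O(1)}.$$

**Step 3: combine.** Process $\mathcal B$ in order of increasing size. For each set, compute a value $f$ and then a value $h$. Values not otherwise defined are $\infty$.

Let $f(C)$ be the minimum of $|W|-1+\sum_ih(D_i)$ over the stars recorded for $C$.

For $D\ne V$, let $h(D)$ be the length of a shortest path from $\emptyset$ to $D$ in the following digraph. Its nodes are $\emptyset$ and the members of $\mathcal B$ contained in $D$. For $U\subsetneq U'$ there is an arc $U\to U'$ of length $f(U'\setminus U)$, provided that:

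- $N(U)\cap D\subseteq U'$, where $N(\emptyset)=\emptyset$; and
- $U'\setminus U$ avoids $\partial D$, unless $U=\emptyset$ or $U'=D$.

These shortest-path computations take total time $|\mathcal B|^3n^{O(1)}\le8^{k+o(k)}n^{O(1)}$. Return $f(V)$.

### 6.4 Correctness

By the two rules, every finite $f(C)$ is the cost of a rooted partition, and every finite $h(D)$ is the cost of a hanging partition. So $f(V)$ is at least the optimum.

Conversely, fix an optimal partition of cost at most $k$. Let $T$ be its quotient cactus, with witness sets $W_t$. For a union $U$ of witness sets, write $c(U)$ for their total cost.

Root $T$ at the witness set containing $\rho$. For a nonroot vertex $t$, let $C_t$ be the union of $W_t$ and all witness sets that $t$ separates from the root. For the root, put $C_t=V$. Then $\partial C_t\subseteq W_t$.

Each component $D$ of $G[C_t\setminus W_t]$ has the form
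$$D=C_{t_1}\cup\dots\cup C_{t_\ell},$$
where $t,t_1,\dots,t_\ell$ is a block of $T$: an edge if $\ell=1$, and a cycle in this order otherwise. We prove by induction from the leaves that $h(D)\le c(D)$ and $f(C_t)\le c(C_t)$.

*The bound on $h(D)$.* Consider an interval $U=C_{t_i}\cup\dots\cup C_{t_j}$. Its complement is connected, $\partial U\subseteq W_{t_i}\cup W_{t_j}$, and $N(U)$ lies in at most two further witness sets. Any four witness sets together contain at most $k+4$ vertices. So some $Z\in\mathcal U_{k+4}$ contains $W_{t_i}\cup W_{t_j}$ and avoids $N(U)$.

The components $K_1,K_2$ of $G[Z]$ containing these two witness sets satisfy $\partial U\subseteq K_1\cup K_2\subseteq U$. Therefore $V\setminus U$ is a component of $G-(K_1\cup K_2)$, and $U\in\mathcal B$.

The prefixes of $C_{t_1},\dots,C_{t_\ell}$ thus form a path in the digraph for $D$. By induction, $h(D)\le\sum_if(C_{t_i})\le c(D)$.

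*The bound on $f(C_t)$.* Suppose a component $D$ as above has $c(D)=0$. Then each $W_{t_i}$ is a singleton, and 2-connectivity gives $C_{t_i}=W_{t_i}$. Hence $D$ is a thread. Consequently, every component that is not a thread satisfies
$$|\partial D|\le|W_{t_1}\cup W_{t_\ell}|\le c(D)+2\le3c(D).$$
Also $|N(C_t)|\le c(V\setminus C_t)+2$.

Put $w=|W_t|$. The sets $W_t$, $N(C_t)$, and $\partial D$ for the non-thread components $D$ together contain at most
$$w+3(k+1-w)+2=3k-2w+5$$
vertices. So some $Z$ in Step 2 contains $W_t$ and avoids the other listed sets.

Let $K$ be the component of $G[Z]$ containing $W_t$. It lies in $C_t$ and avoids every non-thread $D$. The set $V\setminus C_t$ is empty or is a component of $G-K$, so Step 2 considers $C=C_t$.

Each non-thread $D$ is a component of $G[C_t\setminus K]$. All other components of this graph are connected subsets of threads. Hence $W_t$ is feasible in the call to Lemma 10, and a star is recorded with $|W|\le w$ and exactly these non-thread components. It follows that
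$$f(C_t)\le w-1+\sum_Dc(D)\le c(C_t).$$
At the root, this shows that $f(V)$ is the optimum. Theorem 2 follows. ∎

## 7. Proof of Theorem 3

We reduce from Multicolored Clique so that $k$ is logarithmic in the input size. This method is also used in [17, 18]. The first step is a version of the known reduction to Set Cover with a small universe [8, 11].

**From Clique to Set Cover.** Suppose the input has $N\geq2$ vertices and color classes $V_1,\dots,V_\kappa$. Give each vertex $v$ a distinct binary code $(v_x)$ of length $\lceil\log_2N\rceil$.

The universe $U$ has an element for each class $i$, an element for each pair $\{i,j\}$, and elements $(i,j,x,c)$ for all $i\ne j$, all code positions $x$, and $c\in\{0,1\}$. The sets are as follows.

- A vertex $v\in V_i$ gives the set containing $i$ and all $(i,j,x,v_x)$.
- An edge $vv'$ with $v\in V_i$ and $v'\in V_j$ gives the set containing $\{i,j\}$, all $(i,j,x,1-v_x)$, and all $(j,i,x,1-v'_x)$.

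A cover with at most $b=\kappa+\binom\kappa2$ sets must choose exactly one vertex per class and one edge per pair. It covers the remaining elements exactly when every chosen edge joins the corresponding chosen vertices. So such a cover exists if and only if a multicolored clique exists. We may assume that every element lies in some set.

**From Set Cover to contraction.** Put $h=2$ for trees, $h=3$ for cacti and outerplanar graphs, and $h=\eta+1$ for treewidth at most $\eta$. No graph in $\mathcal H$ has a $K_{h+1}$ minor. Every graph formed by gluing cliques of size at most $h$ at one common vertex belongs to $\mathcal H$.

Set $k=|U|+b$. Create a vertex $z$, a vertex for each element, and a vertex for each set. Join each set vertex to $z$ and to its elements. For every $u\in U$, add $2k+2$ disjoint copies of $K_{h-1}$, each completely joined to $z$ and $u$.

Given a cover of size at most $b$, contract $z$, $U$ and the chosen set vertices into one vertex. This uses at most $k$ contractions and gives a graph in $\mathcal H$.

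Conversely, let $F$ be a solution. For each $u\in U$, two of its copies of $K_{h-1}$ avoid $V(F)$. If $u$ and $z$ were in different witness sets, contracting one copy into $u$ would give a $K_{h+1}$ together with the other copy.

Thus one witness set $W$ contains $U\cup\{z\}$. It contains at most $b$ further vertices. Since $W$ is connected, each $u\in U$ is adjacent to one of them. Replace each such vertex lying in a clique attached to $u$ by a set containing $u$. This gives a cover of size at most $b$.

**Running time.** The construction is polynomial, and $k\le a\kappa^2\log_2N$ for a constant $a$. If $g(k)\ge a\kappa^2$, then $2^{k/g(k)}\le N$. Otherwise $k$ is bounded by a computable function of $\kappa$. So an algorithm as in Theorem 3 would put the W[1]-complete problem Multicolored Clique in FPT. ∎
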